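\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\diag}{diag}

\title{Kingman's coalescent with erosion:\\ short proofs for the stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Let a partition of $\N$ evolve by merging any two blocks at rate one and
    isolating any integer at rate $d$. Foutel-Rodier, Lambert and Schertzer
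    proved two theorems on the equilibrium of this process. Its block
    frequencies are exponentially weighted integrals of time-changed
    diffusions, and the size of a typical block in a large sample is the total
    progeny of a critical binary branching process. We give short proofs of
    both. The first comes from iterating a fixed-point equation for the
    Wright--Fisher diffusion with finitely many types. The second comes from
    a balance equation for the number of blocks, and is obtained with almost
    sure convergence. Neither proof uses flows of bridges, measure-valued
    processes or a coalescent with immigration.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

When related species occasionally exchange genes, the ancestors of the genes
of one genome are spread over several species. Going back in time, a gene
leaves its group when it was acquired from another species, and two groups
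fuse when their species reach a common ancestor. This picture led
\citet{FLS} to study Kingman's coalescent with erosion, and to describe both
the large and the small blocks of its stationary distribution.

Their proofs, which are the only ones we know of, go through several
auxiliary objects. The stationary partition is first coupled with a coalescent
with immigration. For the small blocks, that process is reversed in time by
counting forests, and is shown to have a branching scaling limit. For the large
blocks, it is embedded in the flow of bridges of \citet{BLG}. The blocks are
matched with the Eves of a Fleming--Viot process \citep{Labbe}, whose families
are then obtained as limits of Wright--Fisher diffusions conditioned on their
order of extinction. Our aim is to show that both theorems follow directly from
the stationarity equations of a finite Markov chain and, for the large blocks,
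from finite-dimensional stochastic calculus.

\subsection{Kingman's coalescent with erosion}

Fix $d > 0$ and write $[n] = \{1, \dots, n\}$. For a finite set
$S \subseteq \N$, \emph{Kingman's coalescent with erosion on $S$} is the Markov
chain on the partitions of $S$ with two kinds of moves. Any two blocks are
replaced by their union at rate $1$. Any $j \in S$ is taken out of its block and
made a singleton at rate $d$; this has no effect if $j$ is already alone.

The chain is irreducible, so it has a unique stationary law. Its rates do not
depend on the labels, and its restriction to a subset of $S$ is the same chain
on that subset. The stationary laws are therefore consistent, and define an
exchangeable partition $\Pi$ of $\N$ whose restriction $\Pi^S$ to any finite set
$S$ is stationary. We abbreviate $\Pi^{[n]}$ to $\Pi^n$. The law of $\Pi$ is the
stationary distribution of Kingman's coalescent with erosion on $\N$, one of the
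exchangeable fragmentation-coalescence processes of \citet{Berestycki}. The
\emph{asymptotic frequencies} of $\Pi$ are the limits
$\lim_n |C \cap [n]|/n$, for $C$ a block of $\Pi$, ranked in non-increasing
order.

\subsection{Main results}

We now state the two theorems, which are Theorems~1.3 and~1.4 of \citet{FLS}.
(Numbers refer to the arXiv version of July 2019.) No result of that paper is
used in our proofs.

\paragraph{Size of the large blocks.}
Let $Y_1, Y_2, \dots$ be independent copies of the $[0,1]$-valued diffusion
\begin{equation} \label{eq:Y}
    \diff Y = (1-Y) \diff t + \sqrt{Y(1-Y)} \diff W, \qquad Y(0) = 0,
\end{equation}
where $W$ is a Brownian motion. We use the conventions $Y_i(\infty) = 1$ and
$1/0 = \infty$. Starting from $R_0 = 1$, define for $i \ge 0$
\begin{equation} \label{eq:Z}
    \tau_i(t) = \int_0^t \frac{\diff s}{R_i(s)}, \qquad
    Z_{i+1}(t) = R_i(t)\, Y_{i+1}(\tau_i(t)), \qquad
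    R_{i+1} = R_i - Z_{i+1}.
\end{equation}
Thus $Z_1 = Y_1$, and $R_i = 1 - Z_1 - \dots - Z_i$ is the mass left after
$i$ steps.

\begin{theorem}[\citealt{FLS}] \label{thm:large}
    The asymptotic frequencies of $\Pi$ have the law of the sequence
    \[
        z_i = \int_0^\infty d e^{-dt} Z_i(t) \diff t, \qquad i \ge 1,
    \]
    ranked in non-increasing order.
\end{theorem}

The idea is to color the blocks independently with finitely many colors,
according to a probability vector $p$. The usual moment duality
\citep[see e.g.][]{Etheridge} expresses the law of the colors through a
Wright--Fisher diffusion $X$ started from $p$. The main step is then the
identity in law between processes
\begin{equation} \label{eq:fixed}
    \big(X(t)\big)_{t \ge 0} \overset{\mathrm{(d)}}{=}
    \bigg( Y(t)\, \delta_c + (1-Y(t))\,
    X\Big( \int_0^t \frac{\diff s}{1-Y(s)} \Big) \bigg)_{t \ge 0},
\end{equation}
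where $c$ is a color with law $p$, $\delta_c$ is the unit mass at $c$, and
$c, Y, X$ are independent. Substituting \eqref{eq:fixed} into itself produces
exactly the recursion \eqref{eq:Z}.

This strategy is modeled on the stick-breaking construction of the Dirichlet
process by \citet{Sethuraman}. The two tools behind \eqref{eq:fixed} are also
well known: biasing a population by the frequency of one type
\citep[see][]{Henard}, and skew products of Wright--Fisher diffusions
\citep[see][]{WY,CR}. The closest statement is Lemma~5.2 of \citet{FLS}, which
combines the same two tools. There, the type that fixes is split off entirely,
so that $Y$ starts from a positive value and one type is lost at each step. In
\eqref{eq:fixed} we split off a family of initial mass zero and keep all the
types. The same $X$ then appears on both sides, and $Y$ starts from $0$ as the
theorem requires. This removes the need for extinction orders, for a study of
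the explosion of the clocks, and for a limit in the initial condition.

\paragraph{Size of the small blocks.}
Write $M^n$ for the number of blocks of $\Pi^n$, and $\mu^n_k$ for the
proportion of these blocks that have $k$ elements. Consider also a population,
started from one individual, in which everyone gives birth at rate $1$ and dies
at rate $1$. Let $J$ be its total progeny, that is, one plus the number of
births.

\begin{theorem} \label{thm:small}
    The following limits hold almost surely as $n \to \infty$.
    \begin{enumerate}[label=\upshape(\roman*)]
        \item $M^n / \sqrt{n} \to \sqrt{2d}$.
        \item For every $k \ge 1$,
        \[
            \mu^n_k \longrightarrow
            \frac{1}{2^{2k-1}} \frac{1}{k} \binom{2k-2}{k-1} = \PP(J = k).
        \]
    \end{enumerate}
\end{theorem}

\citet{FLS} proved these limits in probability. We get (i) from the fact that,
at equilibrium, mergers and erosions occur at the same mean rate, which forces
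$(M^n)^2/2$ to be close to $dn$. That (i) implies (ii) is a general property of
exchangeable partitions, going back to \citet{Karlin}; see
\citet[Corollary~21]{GHP} and, for convergence in probability,
\citet{Schweinsberg}. We prove the case that we need by a short thinning
argument. The same limit law was found by \citet{KPR}, through generator
computations, in a model where blocks shatter into singletons.

\paragraph{Outline.}
Theorem~\ref{thm:small} is proved in Section~\ref{S:small} and
Theorem~\ref{thm:large} in Section~\ref{S:large}. The two sections are
independent. The constructions of \citet{FLS} give information beyond these
theorems, such as the genealogy of a typical block, which we do not recover.

\section{Size of the blocks of a large sample} \label{S:small}

We first show that $M^n$ is concentrated, and then apply this to a random
subsample. The constants in $O(\cdot)$ depend only on $d$, and
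$\|\cdot\|_2$ is the $L^2$ norm.

\subsection{The number of blocks}

\begin{lemma} \label{lem:count}
    We have $\| M^n - \sqrt{2dn} \|_2 = O(n^{1/4})$.
\end{lemma}

\begin{proof}
    Write $M = M^n$ and $\lambda = 2dn$, and let $N \le M$ be the number of
    singletons of $\Pi^n$. The number of blocks goes down by one at rate
    $M(M-1)/2$ and up by one at rate $d(n-N)$. At stationarity the generator
    applied to any function $F(M)$ has mean zero. With
    $f(m) = F(m+1) - F(m)$, this reads
    \[
        \E\big[ M(M-1) f(M-1) \big] = \E\big[ (\lambda - 2dN) f(M) \big].
    \]
    Taking $f = 1$ gives $\E[M^2] = \lambda + \E[M] - 2d\,\E[N]$. Since
    $M \le n$, this is $O(n)$. Hence $\E[N] \le \E[M] = O(\sqrt{n})$, and both
    $\E[M^2]$ and $\E[(M-1)^2]$ are $\lambda + O(\sqrt{n})$. Taking
    $f(m) = m^2$ gives $\E[(M-1)^4] \le \lambda \E[M^2]$. Therefore
    \begin{align*}
        \lambda\, \E\big[ (M-1-\sqrt{\lambda})^2 \big]
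        &\le \E\big[ ((M-1)^2 - \lambda)^2 \big] \\
        &\le \lambda \E[M^2] - 2\lambda \E[(M-1)^2] + \lambda^2
        = \lambda\, O(\sqrt{n}). \qedhere
    \end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

Fix $s \in [0,1)$, put $q = 1-s$, and define
\[
    G_n(s) = \sum_{C \in \Pi^n} \big( 1 - s^{|C|} \big).
\]
Form a set $S$ by keeping each element of $[n]$ with probability $q$,
independently of the others and of $\Pi$. Let $M^S$ be the number of blocks
that meet $S$. Then $G_n(s) = \E[M^S \mid \Pi]$. On the other hand, by
exchangeability, given $|S| = m$ the variable $M^S$ has the law of $M^m$, with
$M^0 = 0$. Jensen's inequality and Lemma~\ref{lem:count} yield
\[
    \big\| G_n(s) - \sqrt{2dqn} \big\|_2
    \le \big\| M^S - \sqrt{2d|S|} \big\|_2
    + \sqrt{2d}\, \big\| \sqrt{|S|} - \sqrt{qn} \big\|_2
    = O(n^{1/4}),
\]
because the square of the last norm is at most
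$\operatorname{Var}(|S|)/(qn) \le 1$.

The mean square of $G_n(s)/\sqrt{n} - \sqrt{2dq}$ is thus $O(n^{-1/2})$. This is
summable along the cubes, which gives almost sure convergence along them. As
$G_n(s)$ is non-decreasing in $n$ and the ratio of consecutive cubes tends
to $1$,
\[
    \frac{G_n(s)}{\sqrt{n}} \longrightarrow \sqrt{2d(1-s)} \quad \text{a.s.}
\]
The case $s = 0$ is (i). Moreover, almost surely,
\[
    \sum_{k \ge 1} \mu^n_k s^k = 1 - \frac{G_n(s)}{G_n(0)}
    \longrightarrow 1 - \sqrt{1-s}
    = \sum_{k \ge 1} \frac{1}{2^{2k-1}} \frac{1}{k} \binom{2k-2}{k-1} s^k
\]
for all rational $s \in [0,1)$, hence for all $s \in [0,1)$ by monotonicity.
Convergence of probability generating functions implies convergence of their
coefficients, which gives the limit in (ii). Finally, conditioning the branching
process on its first event shows that $\varphi(s) = \E[s^J]$ solves
$\varphi = (s + \varphi^2)/2$. Since $\varphi \le 1$, we get
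$\varphi(s) = 1 - \sqrt{1-s}$. \qed

\section{Asymptotic frequencies of the stationary partition} \label{S:large}

This section is devoted to Theorem~\ref{thm:large}. We relate the exponentially
weighted integral of a Wright--Fisher diffusion first to $\Pi$, by duality, and
then to $(z_i)_{i \ge 1}$, by the fixed-point equation.

\subsection{Preliminaries on Wright--Fisher diffusions}

Fix $K \ge 2$ and call the elements of $[K]$ colors. Let
$\Delta \subseteq \R^K$ be the simplex of probability vectors, with vertices
$\delta_1, \dots, \delta_K$, and set
\[
    \Sigma(x) = \diag(x) - x x^\top, \qquad
    L = \frac{1}{2} \sum_{k,l=1}^K \Sigma_{kl}(x)\, \partial_k \partial_l.
\]
A \emph{Wright--Fisher diffusion with drift $b$} is a continuous
$\Delta$-valued process $X$, adapted to some filtration, such that
$X(t) - \int_0^t b(X(s)) \diff s$ is a martingale with covariation matrix
$\int_0^t \Sigma(X(s)) \diff s$. Apart from It\^o's formula and Girsanov's
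theorem, we only need the following classical fact
\citep[Theorems~8.2.8 and~4.4.1]{EK}.

\begin{proposition}[\citealt{EK}] \label{prop:unique}
    Let $b = 0$, or $b(x) = \delta_c - x$ for a color $c$. From any point of
    $\Delta$, the Wright--Fisher diffusion with drift $b$ exists and is unique
    in law.
\end{proposition}

From now on $p \in \Delta$ has positive coordinates, and $X$ is a Wright--Fisher
diffusion with no drift started from $p$. Being a bounded martingale, it has a
limit $X(\infty) \in \Delta$. We set
\[
    V = \int_0^\infty d e^{-dt} X(t) \diff t.
\]

\subsection{Coloring the stationary partition}

For $x \in \Delta$, the \emph{$x$-coloring} of a partition is obtained by giving
its blocks independent colors with law $x$, and recording only the color that
each integer receives.

\begin{proposition} \label{prop:duality}
    For any colors $a_1, \dots, a_n$, the $p$-coloring of $\Pi^n$ equals
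    $(a_1, \dots, a_n)$ with probability $\E[V_{a_1} \cdots V_{a_n}]$.
\end{proposition}

\begin{proof}
    For non-empty $C \subseteq [n]$, let $\ell_C(x) = x_c$ if the $a_j$,
    $j \in C$, are all equal to some color $c$, and $\ell_C = 0$ otherwise. For
    $S \subseteq [n]$ and a partition $\pi$ of $S$, define the polynomials
    \[
        H(x, \pi) = \prod_{C \in \pi} \ell_C(x), \qquad
        u_S(x) = \E\big[ H(x, \Pi^S) \big], \qquad u_\emptyset = 1.
    \]
    The probability to be computed is $u_{[n]}(p)$.

    The functions $\ell_C$ are linear and satisfy
    $\nabla \ell_C^\top \Sigma\, \nabla \ell_{C'}
    = \ell_{C \cup C'} - \ell_C \ell_{C'}$. Hence
    \[
        L H(x, \pi) = \sum_{\pi'} \big( H(x, \pi') - H(x, \pi) \big),
    \]
    where $\pi'$ ranges over the partitions obtained by merging two blocks of
    $\pi$. Eroding $j$ turns $H(x, \pi)$ into
    $x_{a_j} H(x, \pi|_{S \setminus \{j\}})$. The stationarity of $\Pi^S$
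    therefore gives
    \begin{equation} \label{eq:u}
        L u_S = d |S| u_S - d \sum_{j \in S} x_{a_j} u_{S \setminus \{j\}}.
    \end{equation}
    Now introduce the weights
    \[
        w_S(t) = e^{-d|S|t} \prod_{j \in [n] \setminus S}
        \int_0^t d e^{-ds} X_{a_j}(s) \diff s,
    \]
    whose derivatives are
    \begin{equation} \label{eq:w}
        w_S' = -d|S| w_S + d \sum_{j \in [n] \setminus S} X_{a_j} w_{S \cup \{j\}}.
    \end{equation}
    By It\^o's formula, the bounded process
    $\sum_{S \subseteq [n]} w_S(t) u_S(X(t))$ has drift
    $\sum_S \big( w_S\, L u_S(X) + w_S'\, u_S(X) \big)$. This sum vanishes by
    \eqref{eq:u} and \eqref{eq:w}, so the process is a martingale. It starts from
    $u_{[n]}(p)$ and converges to
    $w_\emptyset(\infty) = V_{a_1} \cdots V_{a_n}$.
\end{proof}

\subsection{The fixed-point equation}

By \eqref{eq:Y}, the process $e^t (1-Y(t))$ is a non-negative martingale. Thus
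\begin{equation} \label{eq:absorbed}
    \E[1 - Y(t)] = e^{-t}, \qquad \text{and $Y$ stays at $1$ once it gets there.}
\end{equation}

\begin{proposition} \label{prop:fixed}
    Let $c$ be a color with law $p$ and let $Y$ solve \eqref{eq:Y}, with
    $c, Y, X$ independent. Then \eqref{eq:fixed} holds.
\end{proposition}

\begin{proof}
    For a fixed color $c$, let $\nu_c$ be the law of the Wright--Fisher
    diffusion with drift $\delta_c - x$ started from $p$. It is well defined by
    Proposition~\ref{prop:unique}. We show that each side of \eqref{eq:fixed} has
    law $\sum_c p_c \nu_c$.

    \medskip

    \emph{The left-hand side.} Let $\Q_c$ be the probability measure with density
    $X_c(\infty)/p_c$ with respect to $\PP$. Its density process $X_c/p_c$ stays
    positive $\Q_c$-a.s. By Girsanov's theorem for absolutely continuous measures
    \citep[Section~VIII.1]{RY}, under $\Q_c$ the process $X$ keeps its
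    covariation and acquires the drift
    \[
        \frac{\diff \langle X, X_c \rangle}{X_c}
        = \frac{\Sigma(X) \delta_c}{X_c} \diff t = (\delta_c - X) \diff t.
    \]
    So $X$ has law $\nu_c$ under $\Q_c$. As the coordinates of $X(\infty)$ add up
    to one, $\PP = \sum_c p_c \Q_c$, and the claim follows.

    \medskip

    \emph{The right-hand side.} We fix $c$ and show that this side has law
    $\nu_c$. Put
    \[
        R = 1-Y, \qquad
        \sigma(t) = \int_0^t \mathbf{1}_{\{R(s) > 0\}} \frac{\diff s}{R(s)}, \qquad
        U(t) = X(\sigma(t)),
    \]
    the integrand being zero where $R$ vanishes. By \eqref{eq:absorbed}, $\sigma$
    agrees with the clock in \eqref{eq:fixed} whenever $R > 0$, so the process to
    be studied is $\tilde{X} = Y \delta_c + R U$. The clock $\sigma$ is finite
    before $R$ hits $0$, left-continuous at that time by monotone convergence,
    and constant afterwards. It is thus continuous with values in $[0, \infty]$.

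    Given the whole path of $Y$, the process $U$ is a deterministic continuous
    time change of the bounded martingale $(X(t))_{t \in [0,\infty]}$. It is
    therefore a continuous martingale, with covariation $\Sigma(U) \diff \sigma$.
    Given the whole path of $X$, the process $B(t) = Y(t) - \int_0^t R(s) \diff s$
    is a martingale in the filtration of $Y$, and $U$ is adapted to that
    filtration. By the tower property, $U$ and $B$ are both martingales in the
    natural filtration $(\mathcal{G}_t)$ of $(Y, U)$. They are orthogonal: for
    $s \le t$, conditioning first on $\mathcal{G}_s$ and the whole path of $Y$,
    \[
        \E[ B(t) U(t) \mid \mathcal{G}_s ]
        = \E[ B(t) U(s) \mid \mathcal{G}_s ] = B(s) U(s).
    \]
    Integration by parts and the identity
    $R(\delta_c - U) = \delta_c - \tilde{X}$ now give
    \[
        \diff \tilde{X} = (\delta_c - U) \diff Y + R \diff U
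        = (\delta_c - \tilde{X}) \diff t + (\delta_c - U) \diff B + R \diff U.
    \]
    The local martingale part is bounded on bounded time intervals, so it is a
    martingale. Since $\diff \langle B \rangle = YR \diff t$ and
    $R^2 \diff \sigma = R \diff t$, its covariation has density
    \[
        YR\, (\delta_c - U)(\delta_c - U)^\top + R\, \Sigma(U)
        = \Sigma(Y \delta_c + R U) = \Sigma(\tilde{X}).
    \]
    The first equality is checked by expanding with $Y + R = 1$; it is the law of
    total variance for a mixture of $\delta_c$ and $U$. As $Y(0) = 0$, we have
    $\tilde{X}(0) = p$, and so $\tilde{X}$ has law $\nu_c$.
\end{proof}

We now iterate this identity.

\begin{corollary} \label{cor:iterate}
    We have $\sum_i z_i = 1$ a.s. If $(c_i)_{i \ge 1}$ are i.i.d.\ colors with
    law $p$, independent of $(Y_i)_{i \ge 1}$, then
    $\sum_i z_i \delta_{c_i}$ has the law of $V$.
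\end{corollary}

\begin{proof}
    By \eqref{eq:Z}, $R_{m+1}(t) = R_m(t) \big( 1 - Y_{m+1}(\tau_m(t)) \big)$.
    Since each $Y_i$ is absorbed at $1$, an induction shows that $R_m$ is
    continuous and positive on $[0,t]$ whenever $R_m(t) > 0$. The substitution
    $u = \tau_m(s)$ then gives
    \begin{equation} \label{eq:clocks}
        \int_0^{\tau_m(t)} \frac{\diff u}{1 - Y_{m+1}(u)}
        = \int_0^t \frac{\diff s}{R_{m+1}(s)} = \tau_{m+1}(t)
        \qquad \text{if } R_{m+1}(t) > 0.
    \end{equation}
    Take $X$ independent of $(c_i, Y_i)_{i \ge 1}$, and define
    \[
        X^{(m)}(t) = \sum_{i=1}^m Z_i(t)\, \delta_{c_i} + R_m(t)\, X(\tau_m(t)).
    \]
    In this formula, replace $X$ by the right-hand side of \eqref{eq:fixed} built
    from $(c_{m+1}, Y_{m+1}, X)$. That process has the law of $X$ and is
    independent of $(c_i, Y_i)_{i \le m}$, so the law of $X^{(m)}$ is unchanged.
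    By \eqref{eq:clocks}, the last term becomes
    $Z_{m+1}(t) \delta_{c_{m+1}} + R_{m+1}(t) X(\tau_{m+1}(t))$, the clock being
    irrelevant when $R_{m+1}(t) = 0$. The result is $X^{(m+1)}$. Hence every
    $X^{(m)}$ has the law of $X^{(0)} = X$, and
    \begin{equation} \label{eq:V}
        V \overset{\mathrm{(d)}}{=} \sum_{i=1}^m z_i \delta_{c_i}
        + \int_0^\infty d e^{-dt} R_m(t)\, X(\tau_m(t)) \diff t.
    \end{equation}

    It remains to bound the remainder. We have $\tau_m(t) \ge t$, and $Y_{m+1}$
    is independent of $(R_m, \tau_m)$. So \eqref{eq:absorbed} gives
    $\E[R_{m+1}(t)] \le e^{-t}\, \E[R_m(t)]$, and thus
    $\E[R_m(t)] \le e^{-mt}$. The last term of \eqref{eq:V} is a non-negative
    vector of total mass $1 - z_1 - \dots - z_m$, and the mean of this mass is at
    most $d/(d+m)$. Letting $m \to \infty$ proves both claims.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

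Given $(z_i)_{i \ge 1}$, let $I_1, I_2, \dots$ be independent, each equal to $i$
with probability $z_i$. Let $\Gamma$ be the partition of $\N$ in which $j$ and
$j'$ share a block when $I_j = I_{j'}$, and let $\Gamma^n$ be its restriction to
$[n]$. By the law of large numbers, the asymptotic frequencies of $\Gamma$ are
the ranked $z_i$. It is thus enough to show that $\Gamma^n$ and $\Pi^n$ have the
same law for every $n$.

Take i.i.d.\ colors $(c_i)_{i \ge 1}$ with law $p$, independent of everything
else. Then $(c_{I_1}, \dots, c_{I_n})$ is a $p$-coloring of $\Gamma^n$. Given
$(z_i, c_i)_{i \ge 1}$, its entries are independent with law
$\sum_i z_i \delta_{c_i}$. By Corollary~\ref{cor:iterate}, it equals
$(a_1, \dots, a_n)$ with probability $\E[V_{a_1} \cdots V_{a_n}]$. Comparing with
Proposition~\ref{prop:duality}, the $p$-colorings of $\Gamma^n$ and of $\Pi^n$
have the same law.

Finally, let $p$ be uniform on $[K]$. The blocks of a partition of $[n]$ are the
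color classes of its coloring unless two blocks get the same color, which has
probability at most $\binom{n}{2}/K$. The total variation distance between the
laws of $\Gamma^n$ and $\Pi^n$ is therefore at most $n(n-1)/K$. Neither law
depends on $K$, so they are equal. \qed

\begin{thebibliography}{99}

\bibitem[Berestycki(2004)]{Berestycki}
J.~Berestycki.
Exchangeable fragmentation-coalescence processes and their equilibrium measures.
\emph{Electron. J. Probab.}, 9:770--824, 2004.

\bibitem[Bertoin and Le~Gall(2003)]{BLG}
J.~Bertoin and J.-F. Le~Gall.
Stochastic flows associated to coalescent processes.
\emph{Probab. Theory Related Fields}, 126:261--288, 2003.

\bibitem[Costantini and Ruggiero(2026)]{CR}
C.~Costantini and M.~Ruggiero.
Multiple Poisson--Dirichlet diffusions on generalized Kingman simplices.
arXiv:2602.20266, 2026.

\bibitem[Etheridge(2011)]{Etheridge}
A.~Etheridge.
\emph{Some Mathematical Models from Population Genetics}.
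Lecture Notes in Mathematics, vol.~2012. Springer, 2011.

\bibitem[Ethier and Kurtz(1986)]{EK}
S.~N. Ethier and T.~G. Kurtz.
\emph{Markov Processes: Characterization and Convergence}.
Wiley, 1986.

\bibitem[Foutel-Rodier et~al.(2020)]{FLS}
F.~Foutel-Rodier, A.~Lambert, and E.~Schertzer.
Kingman's coalescent with erosion.
\emph{Electron. J. Probab.}, 25(56):1--33, 2020. arXiv:1907.05845.

\bibitem[Gnedin et~al.(2007)]{GHP}
A.~Gnedin, B.~Hansen, and J.~Pitman.
Notes on the occupancy problem with infinitely many boxes: general asymptotics
and power laws.
\emph{Probab. Surv.}, 4:146--171, 2007.

\bibitem[H\'enard(2013)]{Henard}
O.~H\'enard.
Change of measure in the lookdown particle system.
\emph{Stochastic Process. Appl.}, 123:2054--2083, 2013.

\bibitem[Karlin(1967)]{Karlin}
S.~Karlin.
Central limit theorems for certain infinite urn schemes.
\emph{J. Math. Mech.}, 17:373--401, 1967.

\bibitem[Kyprianou et~al.(2018)]{KPR}
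A.~E. Kyprianou, S.~W. Pagett, and T.~Rogers.
Universality in a class of fragmentation-coalescence processes.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:1134--1151, 2018.

\bibitem[Labb\'e(2014)]{Labbe}
C.~Labb\'e.
From flows of $\Lambda$-Fleming--Viot processes to lookdown processes via flows
of partitions.
\emph{Electron. J. Probab.}, 19, 2014. arXiv:1107.3419.

\bibitem[Revuz and Yor(1999)]{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\bibitem[Schweinsberg(2010)]{Schweinsberg}
J.~Schweinsberg.
The number of small blocks in exchangeable random partitions.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 7:217--242, 2010.

\bibitem[Sethuraman(1994)]{Sethuraman}
J.~Sethuraman.
A constructive definition of Dirichlet priors.
\emph{Statist. Sinica}, 4:639--650, 1994.

\bibitem[Warren and Yor(1998)]{WY}
J.~Warren and M.~Yor.
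The Brownian burglar: conditioning Brownian motion by its local time process.
In \emph{S\'eminaire de Probabilit\'es XXXII}, pages 328--342. Springer, 1998.

\end{thebibliography}

\end{document}
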